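\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Itheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{A short proof of ab-faithfulness for absolute Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 12F10, 12J10; Secondary 20E18, 11S20}
\keywords{ab-faithfulness; discretely valued fields; higher local fields; independence of characters}

\begin{abstract}
	We give a short proof of Yamaguchi's theorem on ab-faithfulness of absolute Galois groups, including its refinement modulo $p$ for discretely valued fields of mixed characteristic $(0,p)$.
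	The main step is a consequence of the linear independence of characters.
	It makes the reduction to complete fields, the Grunwald--Wang theorem, and the $p$-adic logarithm unnecessary.
	In positive characteristic, a direct Artin--Schreier argument replaces a theorem of Bary-Soroker and T\^an on embedding problems.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Following Mochizuki \cite[Definition~1(ii)]{Moc}, call a profinite group $G$ \emph{ab-faithful} if $H/N$ acts faithfully by conjugation on the topological abelianization $N^{\ab}$ whenever $N\subseteq H$ are open subgroups of $G$ with $N$ normal in $H$.
His examples include the absolute Galois group $G_K$ of a finite extension $K$ of $\Q_p$ \cite[Example~5]{Moc}.
An ab-faithful group is \emph{slim}, that is, its open subgroups have trivial centralizers.
Minamide and Tsujimura \cite{MT} established slimness of $G_K$ for the fields in (b) and (c) below, using Kummer theory in case~(b).
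Yamaguchi \cite[Proposition~2.1 and Theorems~3.6 and~4.2]{Yam} recently obtained the following stronger result, and our purpose is to simplify its proof.

\begin{Itheorem}[{Yamaguchi; Proposition~\ref{prop:split} and Theorems~\ref{thm:valued} and~\ref{thm:hlf}}]
	\label{intro:main}
	The absolute Galois group of a field $K$ is ab-faithful in each of the following cases:
	\begin{enumerate}[(a)]
		\item There is a prime $\ell$ such that all finite split embedding problems for $G_K$ whose kernel is an elementary abelian $\ell$-group are properly solvable.
		\item $K$ has characteristic zero and carries a discrete valuation of positive residue characteristic.
		\item $K$ is a higher local field of dimension at least one.
	\end{enumerate}
\end{Itheorem}

The difficulty lies in the next statement, which contains (b) and starts the induction for (c).
It too is due to Yamaguchi: see \cite[Theorem~3.6]{Yam} for characteristic zero, and \cite[Example~2.2(c) and the proof of Proposition~2.1]{Yam} for characteristic $p$.

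\begin{Itheorem}[{Theorem~\ref{thm:valued}}]
	\label{intro:valued}
	If $K$ is a discretely valued field of residue characteristic $p>0$ and $L/K$ is finite Galois, then $\Gal(L/K)$ acts faithfully on $G_L^{\ab}/p$.
\end{Itheorem}

In mixed characteristic, the proof in \cite{Yam}, which is the only earlier one we know, has three stages.
Fields containing $\mu_p$ are treated by a descent on principal units of norm one.
Complete fields not containing $\mu_p$ are treated by studying the image of the $p$-adic logarithm.
The general case is reduced to the complete case by the Grunwald--Wang theorem for valued fields \cite{LR}, with a separate argument when the valuation splits in $L$.
In characteristic $p$, the proof relies on the solution of $p$-embedding problems by Bary-Soroker and T\^an \cite{BT}.

We work over the given field, and our starting point is Lemma~\ref{lem:independence}: in mixed characteristic, for any finite Galois extension $E/K$,
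\begin{equation*}
	\text{no nonzero element of $\Z_p[\Gal(E/K)]$ kills $E^\times/E^{\times p^n}$ for all $n$.}
\end{equation*}
This follows by applying such an element to $1+p^kx$ and reading off the linear term.
The computation does not require the valuation of $E$ to be Galois invariant, so no local--global theorem is needed.
The lemma also lets us ignore torsion, so there is no need to pass to a torsion-free module by the logarithm.
Indeed, if $\sigma\ne1$ acts trivially on $G_L^{\ab}/p$, a few lines of algebra produce an element that the lemma forbids.
In characteristic $p$, we show directly that such a $\sigma$ would make a uniformizer a $p$-th power in a separable extension.
Only textbook results are quoted in the proofs.

\medskip

Several ingredients come from earlier work, although we prove each in the form we use.
From \cite[Section~3]{Yam} we keep the reduction to prime order, the Teichm\"uller twist, the estimate in Lemma~\ref{lem:powers}, the use of Minkowski's classical binomial argument (cf.~\cite[\S1]{SerB}), and the idea of combining Hilbert's theorem~90 with roots of unity.
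We need the last of these only for an involution in residue characteristic two.
Sections~\ref{sec:split} and~\ref{sec:hlf} are shortened forms of the arguments in \cite[Sections~2 and~4]{Yam}.
For finite extensions of $\Q_p$, Lemma~\ref{lem:independence} follows from the classical fact that the principal units contain a copy of the group ring; such copies also underlie the work of Jarden and Ritter \cite{JR}.
Our contribution is the use of Lemma~\ref{lem:independence} over an arbitrary discretely valued field of mixed characteristic, together with the direct proof of Proposition~\ref{prop:equal}.

\section{Ab-faithfulness and first cohomology}
\label{sec:cohomology}

We fix notation and recall the standard descriptions of first cohomology (see \cite[Chapter~VII, \S6, and Chapter~X, \S3]{SerL}).
Homomorphisms of profinite groups are continuous.
By Galois theory, $G_K$ is ab-faithful exactly when $\Gal(L/K')$ acts faithfully on $G_L^{\ab}$ for all finite separable extensions $K'/K$ and all finite Galois extensions $L/K'$.
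Put
\begin{equation*}
	G_L^{\ab}/n\coloneqq G_L^{\ab}/nG_L^{\ab},
	\qquad
	H^1(L,\Z/n)\coloneqq\Hom(G_L,\Z/n).
\end{equation*}
The second group is the dual of the first, so an automorphism of $L$ acts trivially on one if and only if it acts trivially on the other.

Let $E/K$ be a finite Galois extension with group $\Gamma$.
\begin{enumerate}[label=(H\arabic*)]
	\item\label{kummer} \emph{Kummer theory.}
	      Suppose that $n$ is invertible in $E$ and that $\mu_n\subset E$.
	      A choice of generator of $\mu_n$ gives an isomorphism $H^1(E,\Z/n)\simeq E^\times/E^{\times n}$.
	      If $g\in\Gamma$ acts on $\mu_n$ by the exponent $c\in(\Z/n)^\times$, then its action on the left corresponds to $x\mapsto g(x)^{c^{-1}}$ on the right.
	\item\label{artin} \emph{Artin--Schreier theory.}
	      If $E$ has characteristic $p>0$, there is a $\Gamma$-equivariant isomorphism $H^1(E,\Z/p)\simeq E/\wp(E)$, where $\wp(y)\coloneqq y^p-y$.
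	\item\label{restriction} \emph{Restriction.}
	      If $\Delta$ is a normal subgroup of $\Gamma$ of order prime to $p$, with fixed field $L$, then restriction is a $\Gamma/\Delta$-equivariant isomorphism $H^1(L,\Z/p)\simeq H^1(E,\Z/p)^\Delta$.
\end{enumerate}

\section{Ab-faithfulness and split embedding problems}
\label{sec:split}

We prove case~(a) of Theorem~\ref{intro:main} by writing down a character.
The hypothesis on embedding problems for a profinite group $G$ means the following: for every finite quotient $Q$ of $G$ and every finite $\mathbb{F}_\ell[Q]$-module $A$, the map $G\to Q$ lifts to a surjection $G\to A\rtimes Q$.

\begin{proposition}
	\label{prop:split}
	A profinite group $G$ that satisfies this hypothesis for some prime $\ell$ is ab-faithful.
\end{proposition}

\begin{proof}
	Take open subgroups $N\subseteq H$ with $N$ normal in $H$, and take $h\in H\setminus N$.
	Choose an open normal subgroup $V$ of $G$ inside $N$, and lift $G\to G/V$ to a surjection
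	\begin{equation*}
		G\to\mathbb{F}_\ell[G/V]\rtimes G/V,\qquad g\mapsto(c(g),gV).
	\end{equation*}
	For $g\in N$, let $f(g)$ be the sum of the coefficients of $c(g)$ at the elements of $N/V$.
	Since $c(gg')=c(g)+gc(g')$, the map $f\colon N\to\mathbb{F}_\ell$ is a homomorphism.
	By surjectivity, some $x\in V$ has $c(x)=[V]$, and then $c(hxh^{-1})=[hV]$.
	Thus $f(x)=1$ and $f(hxh^{-1})=0$, so $h$ acts nontrivially on $N^{\ab}/\ell$.
\end{proof}

\section{Ab-faithfulness for discretely valued fields of positive residue characteristic}
\label{sec:valued}

This section contains the proof of Theorem~\ref{intro:valued}.
For a field $E$ with a discrete valuation $v$, normalized so that $v(E^\times)=\Z$, we denote the valuation ring, residue field, and completion by $\mathcal{O}_E$, $\kappa(E)$, and $\widehat E$.
For any field $E$ and prime $p$, the group of roots of unity of $p$-power order in $E$ is denoted by $\mu_{p^\infty}(E)$.
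On a finite extension of a discretely valued field, we choose any one extension of the valuation; it is again discrete.

\begin{lemma}
	\label{lem:powers}
	Let $E$ be a discretely valued field of residue characteristic $p>0$.
	If $u\in E^{\times p^n}$ and $v(u-1)>0$, then $v(u-1)>n$.
	In particular, $\mu_{p^\infty}(E)$ is finite.
\end{lemma}

\begin{proof}
	If $y^p$ has residue $1$, then so does $y$, and $1+y+\dots+y^{p-1}$ has residue $0$.
	Hence $v(y^p-1)\ge v(y-1)+1$, and the first assertion follows by induction on $n$.
	If $\mu_{p^\infty}(E)$ were infinite, a root of unity $u$ of order $p$ would lie in $E^{\times p^n}$ for every $n$.
	Since $u$ has residue $1$, the first assertion would give $u=1$.
\end{proof}

Put $X_n(E)\coloneqq E^\times/E^{\times p^n}$.
We write this group additively and regard it as a $\Z_p$-module.

\begin{lemma}
	\label{lem:independence}
	Let $E/K$ be a finite Galois extension with group $\Gamma$, where $K$ is discretely valued of mixed characteristic $(0,p)$.
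	If $\lambda\in\Z_p[\Gamma]$ kills $X_n(E)$ for every $n\ge1$, then $\lambda=0$.
\end{lemma}

\begin{proof}
	Write $\lambda=\sum_g c_gg$.
	The field $\widehat E$ contains $\Z_p$, and the elements of $\Gamma$ define distinct embeddings $E\to\widehat E$.
	By the linear independence of characters, it suffices to show that
	\begin{equation}
		\label{eq:linear}
		\sum_{g\in\Gamma}c_g\,g(x)=0\quad\text{in $\widehat E$, for every $x\in E$.}
	\end{equation}
	After multiplying $x$ by a power of $p$, we may assume that every $g(x)$ lies in $\mathcal{O}_E$.
	Given $k\ge1$, put $n\coloneqq2k\,v(p)$ and choose integers $a_g\ge0$ with $a_g\equiv c_g\pmod{p^n}$.
	Then
	\begin{equation*}
		u\coloneqq\prod_{g\in\Gamma}g(1+p^kx)^{a_g}\equiv1+p^k\sum_{g\in\Gamma}a_g\,g(x)\pmod{p^{2k}\mathcal{O}_E}.
	\end{equation*}
	By hypothesis $u\in E^{\times p^n}$, so $u\equiv1\pmod{p^{2k}\mathcal{O}_E}$ by Lemma~\ref{lem:powers}.
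	Therefore $\sum_g a_g\,g(x)\in p^k\mathcal{O}_E$.
	Since $n\ge k$, the sum in~\eqref{eq:linear} lies in $p^k\mathcal{O}_{\widehat E}$.
	As $k$ is arbitrary, it is zero.
\end{proof}

\begin{proposition}
	\label{prop:mixed}
	Let $L/K$ be a finite Galois extension, where $K$ is discretely valued of mixed characteristic $(0,p)$.
	Then $\Gal(L/K)$ acts faithfully on $H^1(L,\Z/p)$.
\end{proposition}

\begin{proof}
	Otherwise some $\sigma$ of prime order $\ell$ acts trivially.
	Replace $K$ by the fixed field of $\sigma$, and put
	\begin{equation*}
		E\coloneqq L(\mu_p),\qquad\Gamma\coloneqq\Gal(E/K),\qquad\Delta\coloneqq\Gal(E/L).
	\end{equation*}
	Let $\omega\colon\Gamma\to\mathbb{F}_p^\times\hookrightarrow\Z_p^\times$ be the action on $\mu_p$ followed by the Teichm\"uller character.
	Let $g\in\Gamma$ act on $X_n(E)$ by $\omega(g)^{-1}g$, and let $Y_n$ be the submodule of $\Delta$-invariants for this twisted action.
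	It is a module over $\Gamma/\Delta=\langle\sigma\rangle$.
	Since $|\Delta|$ divides $p-1$, it is the direct summand cut out by the idempotent $|\Delta|^{-1}\sum_{\delta\in\Delta}\delta$.
	Hence \ref{kummer} and \ref{restriction} give equivariant isomorphisms
	\begin{equation*}
		Y_n/pY_n\simeq Y_1\simeq H^1(L,\Z/p).
	\end{equation*}
	Thus $D\coloneqq\sigma-1$ satisfies
	\begin{equation}
		\label{eq:divisible}
		DY_n\subseteq pY_n\quad\text{for every }n\ge1.
	\end{equation}
	We shall find an integer $r\ge1$ such that $rDY_n=0$ for every $n$.
	Then the nonzero element
	\begin{equation*}
		r\sum_{g|_L=\sigma}\omega(g)^{-1}g\;-\;r\sum_{g|_L=1}\omega(g)^{-1}g
	\end{equation*}
	of $\Z_p[\Gamma]$ kills every $X_n(E)$ for the usual action, contrary to Lemma~\ref{lem:independence}.

	Suppose first that $(p,\ell)\ne(2,2)$.
	By~\eqref{eq:divisible}, we have $D^jY_n\subseteq p^{j-1}DY_n$ for $j\ge1$.
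	The relation $(1+D)^\ell=1$ therefore yields
	\begin{equation*}
		\ell DY_n\subseteq\sum_{j=2}^{\ell}\binom{\ell}{j}p^{j-1}DY_n\subseteq p\cdot\ell DY_n.
	\end{equation*}
	The second inclusion holds because $\ell$ divides $\binom{\ell}{j}$ for $2\le j<\ell$, and $\ell$ divides $p^{\ell-2}$ in $\Z_p$.
	Iterating gives $\ell DY_n\subseteq p^nY_n=0$, so we can take $r=\ell$.

	Suppose now that $p=\ell=2$, so that $E=L$, $\omega=1$, and $Y_n=X_n(L)$.
	By Hilbert's theorem~90, the group $M\coloneqq\{\sigma(x)/x:x\in L^\times\}$ is the kernel of the norm $N_{L/K}$.
	By~\eqref{eq:divisible}, each element of $M$ has the form $y^2$ with $y\in L^\times$.
	As $N_{L/K}(-1)=1$, the rule $y^2\mapsto N_{L/K}(y)$ defines a homomorphism $M\to\{\pm1\}$.
	Its kernel is $M^2$, so $[M:M^2]\le2$.
	The group $M\cap\mu_{2^\infty}(L)$ contains $-1$ and is finite by Lemma~\ref{lem:powers}, so a generator $\zeta$ of it is not in $M^2$.
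	Hence $M=\langle\zeta\rangle M^2$, and by iteration $M=\langle\zeta\rangle M^{2^n}$ for every $n$.
	We can therefore take $r$ to be the order of $\zeta$.
\end{proof}

\begin{proposition}
	\label{prop:equal}
	Let $L/K$ be a finite Galois extension, where $K$ is discretely valued of characteristic $p>0$.
	Then $\Gal(L/K)$ acts faithfully on $H^1(L,\Z/p)$.
\end{proposition}

\begin{proof}
	Suppose that $\sigma\ne1$ acts trivially, and choose $x\in L$ with $b\coloneqq\sigma(x)-x\ne0$.
	By~\ref{artin}, we have $cb=\sigma(cx)-cx\in\wp(L)$ for every $c\in K$.
	Let $t$ be a uniformizer of $K$, let $a$ be either $b$ or $tb$, and write
	\begin{equation*}
		t^{-pn}a=y_n^p-y_n\qquad(n\ge1,\ y_n\in L).
	\end{equation*}
	For large $n$, the left side has negative valuation, which must then equal $p\,v(y_n)$.
	Thus $z_n\coloneqq t^ny_n$ has the constant valuation $v(a)/p$, and
	\begin{equation*}
		z_n^p-a=t^{(p-1)n}z_n\longrightarrow0.
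	\end{equation*}
	Since $(z_n-z_m)^p=z_n^p-z_m^p$, the sequence $(z_n)$ is Cauchy, and its limit is a $p$-th root of $a$ in $\widehat L$.
	Hence $t=tb/b$ has a $p$-th root in $\widehat L$.
	But $\widehat L=L\widehat K$ is separable over $\widehat K$, so this root lies in $\widehat K$.
	This is impossible, because $t$ is a uniformizer of $\widehat K$.
\end{proof}

\begin{theorem}
	\label{thm:valued}
	If $K$ is a discretely valued field of residue characteristic $p>0$ and $L/K$ is finite Galois, then $\Gal(L/K)$ acts faithfully on $G_L^{\ab}/p$.
	Consequently, $G_K$ is ab-faithful.
\end{theorem}

\begin{proof}
	The first assertion is the dual form of Propositions~\ref{prop:mixed} and~\ref{prop:equal}.
	The second follows by applying the first over every finite separable extension of $K$.
\end{proof}

\section{Ab-faithfulness for higher local fields of positive dimension}
\label{sec:hlf}

It remains to prove case~(c) of Theorem~\ref{intro:main}.
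A \emph{higher local field} of dimension $0$ is a finite field, and one of dimension $d\ge1$ is a complete discretely valued field whose residue field is a higher local field of dimension $d-1$.
For each $d$, this class is closed under finite extensions.

For a higher local field $K$ and a prime $\ell$, the group $\mu_{\ell^\infty}(K)$ is finite.
This is clear in dimension $0$, and it follows from Lemma~\ref{lem:powers} if $\ell=\operatorname{char}\kappa(K)$.
Otherwise the polynomials $T^{\ell^s}-1$ are separable over $\kappa(K)$, so $\mu_{\ell^\infty}(K)$ embeds in $\mu_{\ell^\infty}(\kappa(K))$, and induction on the dimension applies.

We use two standard facts on a finite Galois extension $L/K$ of complete discretely valued fields of residue characteristic zero \cite[Chapter~III, \S5, and Chapter~IV, \S\S1--2]{SerL}.
\begin{enumerate}[label=(R\arabic*)]
	\item\label{residue} The extension $\kappa(L)/\kappa(K)$ is Galois, and reduction gives a surjection $G_L^{\ab}\to G_{\kappa(L)}^{\ab}$ that is equivariant with respect to $\Gal(L/K)\to\Gal(\kappa(L)/\kappa(K))$.
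	\item\label{tame} If $\pi$ is a uniformizer of $L$, then sending $\sigma$ to the residue of $\sigma(\pi)/\pi$ is an injective homomorphism from the inertia subgroup of $\Gal(L/K)$ to $\kappa(L)^\times$.
\end{enumerate}

\begin{theorem}
	\label{thm:hlf}
	The absolute Galois group of a higher local field of dimension $d\ge1$ is ab-faithful.
\end{theorem}

\begin{proof}
	We show by induction on $d$ that $\Gal(L/K)$ acts faithfully on $G_L^{\ab}$ for every higher local field $K$ of dimension $d$ and every finite Galois extension $L/K$.
	By Theorem~\ref{thm:valued}, we may assume that $\operatorname{char}\kappa(K)=0$; in particular, $d\ge2$.

	Suppose that an element $\sigma$ of prime order $\ell$ acts trivially on $G_L^{\ab}$.
	By~\ref{residue} and the induction hypothesis, $\sigma$ is the identity on $\kappa(L)$.
	By~\ref{tame}, the residue $\zeta$ of $\sigma(\pi)/\pi$ has order $\ell$.
	Let $n$ be the order of the finite group $\mu_{\ell^\infty}(\kappa(L))$.
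	Hensel's lemma lifts the elements of this group uniquely to $n$-th roots of unity in $L$.
	Hence $\mu_n\subset L$, and $\sigma$ fixes $\mu_n$.
	Now \ref{kummer} shows that $\sigma(\pi)/\pi\in L^{\times n}$, so $\zeta=y^n$ for some $y\in\kappa(L)^\times$.
	This $y$ has $\ell$-power order, so $y^n=1$ by the choice of $n$.
	Thus $\zeta=1$, a contradiction.
\end{proof}

\end{document}
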